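\documentclass[11pt,reqno]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cK}{\mathcal{K}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\title{Flexibility in steady fluid motion: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of the theorem of Constantin, Drivas and Ginsberg on deforming a solution of a semilinear elliptic equation to a nearby planar domain by a diffeomorphism of prescribed Jacobian. The equation is written in terms of the velocity, so that no derivative is lost, and is solved by one fixed point argument. Averaging and integration along streamlines are performed by fixed integrals over the flow, which require no action-angle coordinates and treat the disc and the annulus alike. Two points of regularity in the original statement are corrected, and both corrections are shown by example to be necessary.
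\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the following question about steady ideal fluids, governed for instance by the two-dimensional Euler or Boussinesq equations or by the axisymmetric Euler equations.
\begin{itemize}
\item \textit{Flexibility:} If the vessel holding a steady flow is slightly bent, can the streamlines be carried, with a prescribed change of area, to those of a new steady flow?
\end{itemize}
In these models the stream function $\psi_0$ on a domain $D_0$ solves a semilinear elliptic equation. On a nearby domain $D$ one looks for a diffeomorphism $\gamma:D_0\to D$ and a function $F$ with
\[
\det\nabla\gamma=\rho,\qquad \psi=\psi_0\circ\gamma^{-1},\qquad L\psi=F(\psi)+G(x,\psi),
\]
where $\rho$, $G$ and the elliptic operator $L$ are given. Wirosoetisno and Vanneste \cite{WV} introduced this approach for area-preserving deformations of Euler flows. The general answer is the main result of Constantin, Drivas and Ginsberg \cite[Theorem 3.1]{CDG}, stated below as Theorem \ref{main}. Its proof has to overcome two obstacles.

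The first is an apparent loss of derivatives. The chain rule puts two derivatives on $\gamma$, yet $\gamma$ is one derivative less regular than $\psi$. In \cite[Appendix B]{CDG} the Hessian of $\psi$ is expanded term by term to show that the worst terms recombine into derivatives along streamlines, $\pa_s=\nabla^\perp\psi_0\cdot\nabla$. We replace that computation by the classical transformation law for the velocity,
\begin{equation}\label{push}
(\nabla^\perp\psi)\circ\gamma=\rho^{-1}\pa_s\gamma .
\end{equation}
Written by means of \eqref{push}, the equation involves only $\gamma$, $\pa_s\gamma$ and their first derivatives.

The second obstacle is that one must average and integrate along streamlines without losing regularity across them. In \cite[\S C.4 and Appendix E]{CDG} this is done in action-angle coordinates, which degenerate at a stagnation point. We observe that a bound $T$ on the periods is a spectral gap for $\pa_s$: along any streamline, every nonzero frequency has modulus at least $2\pi/T$. Hence the average and a primitive of a function $v$ both have the form
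\[
\int_\R w(t)\,v\circ X_t\,dt,
\]
where $X_t$ is the flow and $w$ is a rapidly decreasing weight which is \emph{the same for all streamlines}. The regularity of the period never enters. Such weights are borrowed from the theory of gapped quantum systems, where they appear in the work of Hastings and Wen \cite{HW} and of Bachmann, Michalakis, Nachtergaele and Sims \cite{BMNS}.

After these two steps the linearized problem is triangular, and a fixed point theorem takes the place of the iteration and the difference estimates of \cite[Appendix C]{CDG}. From \cite{WV,CDG} we keep the ansatz $\gamma=\id+\nabla\eta+\nabla^\perp\phi$ and the fact that $\pa_s\phi$ solves an elliptic equation. From \cite{CDG} we also keep the norms with one extra streamline derivative, the commutation of $\pa_s$ with the equation for $\eta$, the choice of $F$ through a solvability condition, and the use of the total area to eliminate a constant.

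We know of no other proof of the general theorem. The closest later work is that of Peralta-Salas and Slobodeanu \cite[Proposition 2.1]{PS}, who treat $\psi_0=|y|^2/2$ on the fixed unit disc, with $\rho=1$ and a particular family of operators. They also write the equation using \eqref{push}. They then apply the Nash--Moser theorem and obtain $C^\infty$ solutions, which we do not pursue. Choffrut and \v Sver\'ak \cite{CS} had earlier used Nash--Moser to parametrize steady Euler flows on annuli. See also Danielski and Shnirelman \cite{DS}, who take the streamlines of a channel flow as the unknowns, and Elgindi and Huang \cite{EH}, who perturb flows with several stagnation points.

The theorem is stated in \S\ref{sec:flex} and its regularity hypotheses are tested in \S\ref{sec:ex}. The proof consists of Proposition \ref{system} and Appendices \ref{app:lemma} and \ref{app:thm}. The classical results on which it relies are listed in Appendix \ref{app:tools}.

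\section{Flexibility: The Deformation Theorem}\label{sec:flex}

Fix an integer $k\ge2$ and $\alpha\in(0,1)$. We write $\|\cdot\|_j$ for the norm of $C^{j,\alpha}=C^{j,\alpha}(\overline{D_0})$, and use the conventions $(q_1,q_2)^\perp=(-q_2,q_1)$ and $(\nabla\gamma)_{ij}=\pa_j\gamma_i$. The bounded domains $D_0,D\subset\R^2$ have boundaries
\[
\pa D_0=\{B_0=0\},\qquad \pa D=\{B=0\},
\]
where $B_0,B$ are defined on a fixed compact neighborhood of $\pa D_0$, and $\nabla B_0\ne0$ on $\pa D_0$. The coefficients and nonlinearities below are defined for $x,y$ in a fixed neighborhood of $\overline{D_0}$.

\medskip
\noindent\textbf{The base equation.} Let $L_0=a_0:\nabla^2+b_0\cdot\nabla$ be uniformly elliptic with smooth coefficients. We are given $\psi_0\in C^{k,\alpha}$, constant on each component of $\pa D_0$, with
\begin{equation}\label{base}
L_0\psi_0=F_0(\psi_0)+G_0(y,\psi_0)\quad\text{in }D_0 .
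\end{equation}
We assume
\begin{equation}\label{reg}
F_0,\,G_0\in C^{k-1,\alpha},\qquad B_0\in C^{k+1,\alpha}.
\end{equation}
Then $\psi_0\in C^{k+1,\alpha}$ by Schauder theory. The velocity $u=\nabla^\perp\psi_0\in C^{k,\alpha}$ is divergence free and tangent to $\pa D_0$. We denote its flow by $X_t$ and put $\pa_s=u\cdot\nabla$.

\medskip
\noindent\textbf{The deformed equation.} Given $L=a:\nabla^2+b\cdot\nabla$, $G$ and $\rho>0$, we seek $F$ and a diffeomorphism $\gamma:\overline{D_0}\to\overline D$ of Jacobian $\rho$ such that $\psi=\psi_0\circ\gamma^{-1}$ satisfies
\begin{equation}\label{new}
L\psi=F(\psi)+G(x,\psi)\quad\text{in }D .
\end{equation}
Such a $\psi$ is constant on each component of $\pa D$. The equation pulls back to $D_0$ as follows.

\begin{prop}[Equation for the diffeomorphism]\label{system}
Let $\gamma:\overline{D_0}\to\overline D$ be a diffeomorphism with $\det\nabla\gamma=\rho$ and $\gamma,\pa_s\gamma,\rho\in C^{k-1,\alpha}$. Then $\psi=\psi_0\circ\gamma^{-1}\in C^{k,\alpha}(\overline D)$ and $(L\psi)\circ\gamma=E(\gamma)$, where
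\begin{equation}\label{E}
E(\gamma):=a(\gamma):\big(\nabla p\,(\nabla\gamma)^{-1}\big)+b(\gamma)\cdot p,\qquad p:=-\rho^{-1}(\pa_s\gamma)^\perp .
\end{equation}
\end{prop}

\begin{proof}
Every $2\times2$ matrix $M$ satisfies $M(M^Tq)^\perp=(\det M)\,q^\perp$. Take $M=\nabla\gamma$ and $q=(\nabla\psi)\circ\gamma$, so that $M^Tq=\nabla\psi_0$. This gives \eqref{push}, that is, $(\nabla\psi)\circ\gamma=p$. Hence $\nabla\psi=p\circ\gamma^{-1}\in C^{k-1,\alpha}(\overline D)$ and $(\nabla^2\psi)\circ\gamma=\nabla p\,(\nabla\gamma)^{-1}$.
\end{proof}

We now recall the three hypotheses of \cite{CDG}. Put
\[
A=L_0-\Lambda,\qquad \Lambda=F_0'(\psi_0)+(\pa_\psi G_0)(y,\psi_0).
\]

\medskip
\noindent Hypothesis 1 (\textbf{H1}): The operator $A$ has trivial kernel in $H^1_0(D_0)$.

\medskip
The Dirichlet problem with zero boundary values then has a bounded solution operator $A^{-1}:C^{k-2,\alpha}\to C^{k,\alpha}$. As in \cite{CDG}, the next hypothesis refers to one of two geometries. Either $D_0$ is an annulus and $u$ has no zero in $\overline{D_0}$, or $D_0$ is a disc and $u$ has a single zero, which is interior. Apart from that point, each level set of $\psi_0$ is one closed orbit of $u$.

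\medskip
\noindent Hypothesis 2 (\textbf{H2}): The periods of these orbits are bounded:
\[
\mu(c)=\oint_{\{\psi_0=c\}}\frac{d\ell}{|\nabla\psi_0|}\le T .
\]

\medskip
Let $Pv(y)$ be the mean of the periodic function $t\mapsto v(X_t(y))$. On the streamline $\{\psi_0=c\}$ it equals $\mu(c)^{-1}\oint v\,d\ell/|\nabla\psi_0|$. Let $\cP^j\subset C^{j,\alpha}$ be the closed subspace of \emph{profiles}, meaning functions $\tilde f\circ\psi_0$ with $\tilde f$ defined on $I=\psi_0(\overline{D_0})$. On an annulus, restriction to a gradient line of $\psi_0$ shows that $\|\tilde f\circ\psi_0\|_j$ and $\|\tilde f\|_{C^{j,\alpha}(I)}$ are equivalent for $j\le k$.

\medskip
\noindent Hypothesis 3 (\textbf{H3}): For each $g\in\cP^k$ vanishing on $\pa D_0$ there is $f\in\cP^{k-2}$ with
\[
PA^{-1}f=g,\qquad \|f\|_{k-2}\le C\|g\|_k .
\]

\medskip
What we need about the streamlines is contained in one lemma, proved in Appendix \ref{app:lemma}.

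\begin{lemma}[Integration along streamlines]\label{filter}
Assume {\rm(\textbf{H2})}. Then $P:C^{k,\alpha}\to\cP^k$ is bounded, and there is a bounded linear operator $S:C^{k,\alpha}\to C^{k,\alpha}$ with $\pa_sSv=v-Pv$.
\end{lemma}

\begin{theorem}[Constantin--Drivas--Ginsberg]\label{main}
Let $\psi_0$ solve \eqref{base}, and assume \eqref{reg} and {\rm(\textbf{H1})--(\textbf{H3})}. There are $\ve,C>0$, depending only on $k$, $\alpha$ and the base data, with the following property. Suppose that $\int_{D_0}\rho=\Vol(D)$ and
\[
\delta:=\|B-B_0\|_{C^{k,\alpha}}+\|\rho-1\|_{C^{k-1,\alpha}}+\|a-a_0\|_{C^{k,\alpha}}+\|b-b_0\|_{C^{k,\alpha}}+\|G-G_0\|_{C^{k-2,\alpha}}\le\ve .
\]
Then there are a diffeomorphism $\gamma=\id+\nabla\eta+\nabla^\perp\phi$ of $\overline{D_0}$ onto $\overline D$ with $\det\nabla\gamma=\rho$, and a function $F:\R\to\R$, such that $\psi=\psi_0\circ\gamma^{-1}\in C^{k,\alpha}(\overline D)$ solves \eqref{new}. Moreover,
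\begin{equation}\label{est}
\|\eta\|_k+\|\pa_s\eta\|_k+\|\phi\|_k+\|\pa_s\phi\|_k+\|(F-F_0)\circ\psi_0\|_{k-2}\le C\delta .
\end{equation}
On an annulus one also has $\|F-F_0\|_{C^{k-2,\alpha}(\R)}\le C\delta$.
\end{theorem}

The perturbations are measured in the same norms as in \cite{CDG}. We do not require $A$ to be symmetric or definite, nor the profile $f$ in (\textbf{H3}) to be unique. The regularity of $G_0$ is left unspecified in \cite{CDG}, and we have given it that of $F_0$. Our statement departs from the printed one in two places.
\begin{itemize}
\item The printed statement asks for $C^{k,\alpha}$ boundaries, while its proof takes $B_0$ and $B$ smooth and uses $\psi_0\in C^{k+1,\alpha}$ \cite[\S\S C.1, C.3]{CDG}. We allow $B\in C^{k,\alpha}$ and assume $B_0\in C^{k+1,\alpha}$. With any lower H\"older class for $B_0$, the estimate on $\eta,\phi$ is false.
\item In the printed (\textbf{H3}) and the printed bound on $F-F_0$, profiles are measured on $I$. We measure them on $D_0$ in both places, as is also done when (\textbf{H3}) is verified in \cite[Appendix A]{CDG}. On an annulus this changes nothing. On a disc, the statement with norms on $I$ is false.
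\end{itemize}
The proof applies without change to periodic channels, with $\mathbb T\times\R$ in place of $\R^2$.

\section{Sharpness: Two Examples}\label{sec:ex}

This section justifies the two departures and is not used in the proof. In both examples
\[
L=L_0=\Delta,\qquad \psi_0=|y|^2,\qquad F_0=4,\qquad G_0=0 .
\]
Hypotheses (\textbf{H1}) and (\textbf{H2}) are clear, and (\textbf{H3}) holds with $f=\Delta g$. Since $\tilde f=4(c\tilde g')'$, the bound in (\textbf{H3}) also holds with norms on $I$.\footnote{In \cite{CDG} the operator $PA^{-1}$ is introduced as a map from $C^{k-2,\alpha}(I)$ to $C^{k,\alpha}(I)$. If this mapping property were read as a further hypothesis, it would exclude even the rigid rotation of a disc, because solving $4(c\tilde g')'=\tilde f$ gains only one derivative at $c=0$.} We take a family of perturbations with $\delta=O(t)$ as $t\to0^+$. If the bounds on $\eta,\phi$ in \eqref{est} hold, then $(\gamma-\id)/t$ and its $\pa_s$ derivative are bounded in $C^{k-1,\alpha}$. Along a sequence, $(\gamma-\id)/t$ therefore converges in $C^1$ to a field $\xi$ whose restriction to $\pa D_0$ is $C^{k,\alpha}$.

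\subsection{The base boundary}
Let $D_0=\{1<|y|<2\}$ and $e=(1,0)$, and let $\sigma\in[k+\alpha,k+1+\alpha)$ be a noninteger. Near the outer circle put $B=B_0=|y|^2-4$. Near the inner circle put
\[
B_0=(|y|^2-1)\big(1+|y-e|^{\sigma-1}\big),\qquad B=B_0-t .
\]
The nonsmooth terms of $B_0$ are homogeneous in $y-e$ of degrees $\sigma$ and $\sigma+1$, so $B_0\in C^\sigma$. Take $G=0$ and $\rho=\Vol(D)/\Vol(D_0)$. On the inner circle $B_0(\gamma)=t$, and so $\xi\cdot\nabla B_0=1$. Thus $2\,\xi\cdot y=(1+|y-e|^{\sigma-1})^{-1}$ there. This function is not $C^{k,\alpha}$, a contradiction.

\subsection{The profile at a stagnation point}
Let $D=D_0$ be the unit disc, $B=B_0$, $\rho=1$ and $G=t|x|^m$ with $m=k-2+\alpha$. Suppose also that $\|F-F_0\|_{C^{k-2,\alpha}(I)}=O(t)$. Along a further subsequence, $(F-F_0)/t$ converges uniformly to some $\tilde f\in C^{k-2,\alpha}([0,1])$, and $(\psi-\psi_0)/t$ converges uniformly to $v=-2\,\xi\cdot y$. In the limit,
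\[
\operatorname{div}\xi=0,\qquad \Delta v=\tilde f(|y|^2)+|y|^m\quad\text{in distributions}.
\]
By the first equation, $v$ has mean zero on every circle about the origin. Averaging the second over rotations gives $\tilde f(c)=-c^{m/2}$. This function is not in $C^{k-2,\alpha}([0,1])$, a contradiction.

\appendix

\section{Proof of Lemma \ref{filter}}\label{app:lemma}

Choose a real Schwartz function $\kappa$ with $\int\kappa=1$ whose Fourier transform $\int\kappa(t)e^{-i\omega t}dt$ vanishes for $|\omega|\ge2\pi/T$. By (\textbf{H2}), the function $t\mapsto v(X_t(y))$ has a period at most $T$. Integration against $\kappa$ thus removes every nonconstant term of its Fourier series, and
\[
Pv=\int_\R\kappa(t)\,v\circ X_t\,dt .
\]
The function $\chi(t)=\mathbf 1_{t>0}-\int_{-\infty}^t\kappa$ is rapidly decreasing, has a unit jump at $0$, and satisfies $\chi'=-\kappa$ elsewhere. Define
\[
Sv=-\int_\R\chi(t)\,v\circ X_t\,dt .
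\]
Since $\pa_s(v\circ X_t)=\frac d{dt}(v\circ X_t)$, integration by parts gives $\pa_sSv=v-Pv$. Both operators are bounded on $C^{k,\alpha}$ as soon as $\|X_t\|_k$ grows at most polynomially in $t$, which we now prove.

Let $u(y)\neq0$, let $\tau\le T$ be the period of $y$, and put $M=\nabla X_\tau(y)$. Then $Mu(y)=u(y)$ and $\det M=1$. Both eigenvalues of $M$ are therefore $1$, so $(M-\mathrm{Id})^2=0$ and $M^n=\mathrm{Id}+n(M-\mathrm{Id})$ for $n\in\mathbb Z$. Gr\"onwall's inequality gives $|\nabla X_r-\mathrm{Id}|\le Cr$ for $0\le r\le T$. Writing $t=n\tau+r$ with $0\le r<\tau$, we obtain
\begin{equation}\label{growth}
|\nabla X_t(y)|=|\nabla X_r(y)M^n|\le C(1+|n|\tau)\le C(1+|t|).
\end{equation}
By continuity this holds at the stagnation point too.

For a multi-index $\beta$ with $2\le|\beta|\le k$, differentiate $\dot X_t=u(X_t)$ and apply Duhamel's formula:
\[
\pa^\beta X_t=\int_0^t\big((\nabla X_{t-r})\circ X_r\big)\,Q_\beta(r)\,dr .
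\]
Here $Q_\beta(r)$ is a polynomial in the derivatives of $u$ of order at most $|\beta|$, evaluated at $X_r$, and the derivatives of $X_r$ of order less than $|\beta|$. By \eqref{growth} and induction, $\|X_t\|_{C^k}$ grows polynomially. As $k\ge2$ and $u\in C^{k,\alpha}$, both factors in the integrand then have polynomially bounded $C^{0,\alpha}$ norms. The same formula therefore bounds $\|X_t\|_k$ by a polynomial. \qed

\section{Proof of Theorem \ref{main}}\label{app:thm}

\subsection{The system and its function spaces}
For $0\le j\le k$ define the Banach space
\[
\cX^j=\{q\in C^{j,\alpha}:\ \pa_sq\in C^{j,\alpha}\},\qquad \|q\|_{\cX^j}=\|q\|_j+\|\pa_sq\|_j .
\]
For continuous $q$ and $w$, the relation $\pa_sq=w$ means $\operatorname{div}(qu)=w$ in distributions. Transporting the test function by the flow shows that this is equivalent to $\frac d{dt}(q\circ X_t)=w\circ X_t$. In particular Leibniz' rule holds, and $\cX^j$ is an algebra. For $1\le j\le k$ we have bounded maps
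\begin{equation}\label{maps}
C^{j,\alpha}\hookrightarrow\cX^{j-1},\qquad \nabla:\cX^j\to\cX^{j-1},\qquad \cX^{k-1}\to C^{k,\alpha}(\pa D_0),
\end{equation}
and also $C^{k+1,\alpha}\hookrightarrow\cX^k$. The gradient is bounded because $\pa_s\pa_iq=\pa_i\pa_sq-\pa_iu\cdot\nabla q$. The last map in \eqref{maps} is restriction, which is bounded because $u$ is tangent to $\pa D_0$ and does not vanish there.

The unknown is
\[
z=(\eta,\phi,f,\lambda)\in\cZ:=\cX^k\times\cX^k\times\cP^{k-2}\times\R .
\]
The profile $f$ stands for $(F-F_0)\circ\psi_0$, and the constant $\lambda$ will turn out to vanish. Put $\xi=\nabla\eta+\nabla^\perp\phi\in\cX^{k-1}$ and $\gamma=\id+\xi$. We shall solve $\cN(z)=0$, where
\[
\cN(z):=\Big(\det\nabla\gamma-\rho-\lambda,\ \ B(\gamma)|_{\pa D_0},\ \ E(\gamma)-G(\gamma,\psi_0)-F_0(\psi_0)-f\Big).
\]
Here $E(\gamma)$ is defined by \eqref{E} with the \emph{given} $\rho$, whatever the Jacobian of $\gamma$ may be. Consequently $p\in C^{k-1,\alpha}$, and by \eqref{maps} the map $\cN$ sends a small ball of $\cZ$ into
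\[
\cY:=\cX^{k-2}\times C^{k,\alpha}(\pa D_0)\times C^{k-2,\alpha}.
\]

We write $\|\cdot\|$ for the norms of $\cZ$ and $\cY$. We also use the supremum norm $|\cdot|_\infty$ on $\cY$ and the weak norm
\[
|z|_*=\|\eta\|_{C^1}+\|\phi\|_{C^1}+|f|_\infty+|\lambda|
\]
on $\cZ$. By the Arzel\`a--Ascoli theorem, closed balls of $\cZ$ are compact for $|\cdot|_*$. On such a ball, convergence in $|\cdot|_*$ implies convergence of $\eta,\phi,\pa_s\eta,\pa_s\phi$ in $C^k$, and hence of $\xi$ and $\pa_s\xi$ in $C^1$.

\subsection{Linearization}
The formal linearization of $\cN$ at $z=0$ and at the base data is the bounded operator $\cL:\cZ\to\cY$ given by
\[
\cL z=\big(\Delta\eta-\lambda,\ \ \xi\cdot\nabla B_0|_{\pa D_0},\ \ E'\xi-f\big),
\]
where, with $\dot p=-(\pa_s\xi)^\perp$,
\[
E'\xi=a_0:(\nabla\dot p-\nabla^2\psi_0\nabla\xi)+b_0\cdot\dot p+(\xi\cdot\nabla a_0):\nabla^2\psi_0+(\xi\cdot\nabla b_0)\cdot\nabla\psi_0-\xi\cdot(\nabla_yG_0)(y,\psi_0).
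\]
By the preceding paragraph, $\cL$ is continuous from $|\cdot|_*$ to $|\cdot|_\infty$ on every ball of $\cZ$. The same is true of the remainder $\cR=\cN-\cL$ on a small ball.

\begin{lemma}\label{rem}
There is $C_1$ such that, for $\delta$ and $\|z\|$ small,
\[
\|\cR(z)\|\le C_1\big(\delta+\|z\|^{1+\alpha}+|z|_*\big),\qquad |\cR(z)|_\infty\le C_1\big(\delta+\|z\|^{1+\alpha}\big).
\]
\end{lemma}

\begin{proof}
The maps $\gamma$ and $\pa_s\gamma$ are bounded in $C^{k-1,\alpha}$, and $\gamma|_{\pa D_0}$ is bounded in $C^{k,\alpha}$. Replacing $(B,\rho,a,b,G)$ by $(B_0,1,a_0,b_0,G_0)$ therefore changes $\cN(z)$ by $O(\delta)$ in $\cY$. For the base data we have $\cN(0)=0$, $p=\nabla\psi_0+\dot p$ and $\det\nabla\gamma=1+\Delta\eta+\det\nabla\xi$. Since $\cX^{k-2}$ and $C^{k-2,\alpha}$ are algebras and $a_0,b_0$ are smooth, the terms $\det\nabla\gamma$ and $E(\gamma)$ leave remainders $O(\|z\|^2)$.

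The terms $B_0(\gamma)$ and $G_0(\gamma,\psi_0)$ leave remainders $\xi\cdot w$, where respectively
\[
w=\int_0^1\big[\nabla B_0(y+t\xi)-\nabla B_0(y)\big]dt,\qquad
w=\int_0^1\big[(\nabla_yG_0)(y+t\xi,\psi_0)-(\nabla_yG_0)(y,\psi_0)\big]dt .
\]
By \eqref{reg}, $w$ is bounded in $C^{k,\alpha}(\pa D_0)$ in the first case and in $C^{k-2,\alpha}$ in the second. In both cases $|w|_\infty\le C\|z\|^\alpha$. The product inequality \eqref{prod} completes the proof.
\end{proof}

\subsection{Solving the linear system}

\begin{lemma}\label{lin}
There is a constant $C_0$, and for each $M\geq 0$ a constant $C_M$, such that for every $d\in\cY$ the equation $\cL z=d$ has a solution with
\begin{equation}\label{linest}
\|z\|+M|z|_*\le C_0\|d\|+C_M|d|_\infty .
\end{equation}
\end{lemma}

\begin{proof}
Write $d=(h,\beta,g)$. We first construct a solution with $\|z\|\le C'\|d\|$ for a fixed $C'$.

\smallskip
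\emph{Step 1: the function $\eta$.} Let $\eta_1\in C^{k,\alpha}$ solve $\Delta\eta_1=h$ with zero boundary values. Then $\pa_s\eta_1$ also vanishes on $\pa D_0$, and in distributions
\[
\Delta\pa_s\eta_1=\pa_sh+2\nabla u:\nabla^2\eta_1+\Delta u\cdot\nabla\eta_1\in C^{k-2,\alpha}.
\]
Thus $\eta_1\in\cX^k$, and $\pa_n\eta_1\in C^{k,\alpha}(\pa D_0)$ by \eqref{maps}. Let $\eta_2\in C^{k+1,\alpha}$ solve
\[
\Delta\eta_2=\lambda\ \text{ in }D_0,\qquad \pa_n\eta_2=\beta/\pa_nB_0-\pa_n\eta_1\ \text{ on }\pa D_0,
\]
where $\lambda$ is the constant which makes this Neumann problem solvable. Then $\eta=\eta_1+\eta_2\in\cX^k$ satisfies $\Delta\eta-\lambda=h$ in $D_0$ and $\nabla\eta\cdot\nabla B_0=\beta$ on $\pa D_0$.

\smallskip
\emph{Step 2: the operator acting on $\phi$.} Let $\phi\in\cX^k$, $\zeta=\nabla^\perp\phi$ and $v=\pa_s\phi=-\zeta\cdot\nabla\psi_0$. For the field $\zeta$ we have
\[
\dot p=\pa_s\nabla\phi=\nabla v+(\zeta\cdot\nabla)\nabla\psi_0,\qquad
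\nabla\dot p-\nabla^2\psi_0\nabla\zeta=\nabla^2v+(\zeta\cdot\nabla)\nabla^2\psi_0 .
\]
Using \eqref{base}, we find
\begin{equation}\label{key}
E'\zeta=L_0v+\zeta\cdot\nabla(L_0\psi_0)-\zeta\cdot(\nabla_yG_0)(y,\psi_0)=L_0v+\Lambda\,\zeta\cdot\nabla\psi_0=Av .
\end{equation}

\smallskip
\emph{Step 3: the functions $f$ and $\phi$.} Put $v_0=A^{-1}(g-E'\nabla\eta)$. By Lemma \ref{filter}, $Pv_0\in\cP^k$. It vanishes on $\pa D_0$, since each boundary component is an orbit. Hypothesis (\textbf{H3}) provides $f\in\cP^{k-2}$ with $PA^{-1}f=-Pv_0$. Set
\[
v=v_0+A^{-1}f,\qquad \phi=Sv .
\]
As $Pv=0$, we have $\pa_s\phi=v$, and so $\phi\in\cX^k$. By \eqref{key}, $E'\xi-f=E'\nabla\eta+Av-f=g$. On $\pa D_0$ the vector $\nabla B_0$ is parallel to $\nabla\psi_0$, and $\nabla^\perp\phi\cdot\nabla\psi_0=-v=0$. Hence $\xi\cdot\nabla B_0=\beta$. We have solved $\cL z=d$, and the estimates for each step give $\|z\|\le C'\|d\|$.

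\smallskip
\emph{Step 4: the weak norm.} Put $C_0=2C'+1$ and fix $M$. If no $C_M$ works, there are $d_n$ with $\|d_n\|=1$ such that every solution of $\cL z=d_n$ satisfies
\begin{equation}\label{contra}
\|z\|+M|z|_*>C_0+n|d_n|_\infty .
\end{equation}
Choose solutions $z_n$ with $\|z_n\|\le C'$. Then \eqref{contra} forces $|d_n|_\infty\to0$. Along a subsequence $|z_n-z_\infty|_*\to0$, where $\|z_\infty\|\le C'$ and $\cL z_\infty=0$. The solutions $z_n-z_\infty$ violate \eqref{contra} for large $n$.
\end{proof}

\subsection{The fixed point}
Since (\textbf{H3}) asserts no uniqueness, we keep all solutions of the linear system. Take $M=2C_0C_1$ and define
\[
\cK=\{z\in\cZ:\ \|z\|+M|z|_*\le r\},\qquad \Phi(z)=\{z'\in\cK:\ \cL z'=-\cR(z)\}.
\]
Let $\delta$ and $r$ be small and $z\in\cK$. By Lemmas \ref{rem} and \ref{lin}, the equation $\cL z'=-\cR(z)$ has a solution with
\[
\|z'\|+M|z'|_*\le \frac r2+C_2\big(\delta+r^{1+\alpha}\big),\qquad C_2=C_1(C_0+C_M).
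\]
Choose $r=4C_2\delta$, and take $\ve$ so small that Lemma \ref{rem} applies and $C_2r^\alpha\le1/4$. Then $z'\in\cK$, so $\Phi(z)$ is nonempty. It is convex because $\cL$ is linear. For the norm $|\cdot|_*$, the set $\cK$ is compact and convex, and $\Phi$ has closed graph by the continuity of $\cL$ and $\cR$. The Kakutani--Fan--Glicksberg theorem gives $z\in\Phi(z)$. That is,
\[
\cN(z)=0,\qquad \|z\|\le4C_2\delta .
\]

\subsection{Conclusion}
For small $\ve$ the field $\xi$ has Lipschitz constant less than $1/2$ on $\overline{D_0}$, so $\gamma$ is a diffeomorphism onto its image. By the implicit function theorem, $\pa D=\{B=0\}$ consists of one Jordan curve near each component of $\pa D_0$. Since $B(\gamma)=0$ on $\pa D_0$, the map $\gamma$ embeds each component in the corresponding curve, and an embedding of a circle in a circle is onto. The bounded domains $\gamma(D_0)$ and $D$ thus have the same boundary curves, and so they coincide. Integrating $\det\nabla\gamma=\rho+\lambda$ gives
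\[
\Vol(D)=\int_{D_0}\rho+\lambda\Vol(D_0),
\]
whence $\lambda=0$ and $\det\nabla\gamma=\rho$.

Write $f=\tilde f\circ\psi_0$, extend $\tilde f$ continuously from $I$ to $\R$, and put $F=F_0+\tilde f$. On an annulus, choose the extension with $\|\tilde f\|_{C^{k-2,\alpha}(\R)}\le C\|f\|_{k-2}$. By Proposition \ref{system}, $\psi\in C^{k,\alpha}(\overline D)$, and the third component of $\cN(z)=0$ is equation \eqref{new} composed with $\gamma$. The bound on $\|z\|$ gives \eqref{est}. \qed

\section{Elliptic Estimates and Fixed Points}\label{app:tools}

We record the classical results used above. For the first two see \cite[Chapter 6]{GT} and \cite{ADN}. In them $j\ge2$ and $\Omega$ is a bounded domain with $C^{j,\alpha}$ boundary.

\medskip
\noindent\textbf{Dirichlet problem.} Let $A$ be a uniformly elliptic second-order operator with coefficients in $C^{j-2,\alpha}(\overline\Omega)$. If $q\in C^2(\Omega)\cap C(\overline\Omega)$ has $C^{j,\alpha}$ boundary values and $Aq\in C^{j-2,\alpha}(\overline\Omega)$, then $q\in C^{j,\alpha}(\overline\Omega)$. If $A$ is injective on $\{q\in C^{j,\alpha}(\overline\Omega):q|_{\pa\Omega}=0\}$, it is an isomorphism of this space onto $C^{j-2,\alpha}(\overline\Omega)$. For $A=\Delta$, a distributional solution in $C(\overline\Omega)$ with zero boundary values agrees with the classical one, by Weyl's lemma and the maximum principle.

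\medskip
\noindent\textbf{Neumann problem.} Let $\beta\in C^{j-1,\alpha}(\pa\Omega)$ and $\lambda=\Vol(\Omega)^{-1}\int_{\pa\Omega}\beta$. Then $\Delta q=\lambda$, $\pa_nq=\beta$ has a unique solution of mean zero, and $\|q\|_{C^{j,\alpha}}\le C\|\beta\|_{C^{j-1,\alpha}}$.

\medskip
\noindent\textbf{Products.} On $\overline{D_0}$ or $\pa D_0$, Leibniz' rule and interpolation give, for $0\le j\le k$,
\begin{equation}\label{prod}
\|qw\|_{C^{j,\alpha}}\le C\big(|q|_\infty\|w\|_{C^{j,\alpha}}+\|q\|_{C^{j,\alpha}}|w|_\infty\big).
\end{equation}

\medskip
\noindent\textbf{Kakutani--Fan--Glicksberg theorem} \cite{Gl}. Let $\cK$ be a nonempty compact convex subset of a normed space. Suppose $\Phi$ assigns to each point of $\cK$ a nonempty convex subset of $\cK$ and has closed graph. Then $z\in\Phi(z)$ for some $z\in\cK$.

\end{document}
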